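\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}\newcommand\Q{\mathbb Q}\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}\newcommand\PP{\mathbb P}\newcommand\A{\mathbb A}
\newcommand\cH{\mathcal H}\newcommand\cR{\mathcal R}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\GL{GL}\DeclareMathOperator\SL{SL}
\DeclareMathOperator\Gal{Gal}\DeclareMathOperator\End{End}
\DeclareMathOperator\Ram{Ram}\DeclareMathOperator\vol{vol}

\begin{document}

\title[Exceptional primes in cyclotomic towers]{Exceptional primes and isogeny classes of elliptic curves in cyclotomic towers}
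\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the infinite extension of $\Q$ generated by the $\ell$-power roots of unity, for $\ell$ in a finite set of primes, and let $E/K$ be an elliptic curve whose $j$-invariant lies in no multiquadratic field. We prove that the number of primes $p$ for which the mod $p$ representation of $E$ is not surjective is bounded independently of $E$. We also bound uniformly the size of non-CM isogeny classes over the cyclotomic $\Z_\ell$-extension of $\Q$, for $\ell$ odd. Both results are unconditional.
\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a finite non-empty set of primes and let
$$K:=\Q(\mu_{\ell^\infty}:\ell\in S).$$
Let $E/K$ be an elliptic curve without complex multiplication and set $d_E:=[\Q(j_E):\Q]$. Call a prime $p$ \emph{exceptional} for $E$ if the representation
$$\rho_{E,p}:\Gal(\bar\Q/K)\longrightarrow\GL_2(\F_p)$$
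on $E[p]$ is not surjective. By Serre's theorem \cite{Ser72}, each $E$ has finitely many exceptional primes.

Over a number field, Serre asked whether the exceptional primes can be bounded independently of the curve. A weaker question is whether their number can be. The corresponding question for isogenies is whether isogeny classes have bounded size; over $\Q$ they have at most eight members, by Mazur \cite{Maz78} and Kenku \cite{Ken82}. We study these two questions in the tower $K$, where $d_E$ is unbounded. We impose the following condition.

\begin{assumption}\label{ass}
The field $\Q(j_E)$ is not contained in a compositum of quadratic fields.
\end{assumption}

This only discards the $j$-invariants in a single number field $K_0$, the largest multiquadratic subfield of $K$. It excludes complex multiplication automatically, because a singular modulus which generates an abelian field generates a multiquadratic one.

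\begin{thmA}
There are constants $C,c>0$, depending only on $S$, such that the following holds for every $E/K$ satisfying Assumption \ref{ass}.
\begin{enumerate}
\item $E$ has at most $C$ exceptional primes.
\item If $p>C$ is exceptional, then $d_E^{\,c}\le p\le d_E^{\,C}$. Moreover, there is then a newform of weight $2$ on $\Gamma_0(p)$ or $\Gamma_0(p^2)$ whose field of coefficients contains a subfield of $K$ of degree at least $p^c$.
\end{enumerate}
\end{thmA}

\begin{thmB}
Let $\ell$ be an odd prime and let $\Q_\infty$ be the cyclotomic $\Z_\ell$-extension of $\Q$. There is a constant $C_\ell$ such that every $\Q_\infty$-isogeny class of elliptic curves without complex multiplication contains at most $C_\ell$ isomorphism classes.
\end{thmB}

\begin{remark}
We fall short of the full analogue of Serre's question over $K$: we bound the number of exceptional primes uniformly, but not their size. Part (2) of Theorem A isolates the obstruction, which we are unable to rule out. A positive answer to Serre's question over $K_0$ would remove Assumption \ref{ass} from part (1).
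\end{remark}

The proof compares two inequalities for a $K$-point of a modular curve: its level is at most a power of $d_E$, and $d_E$ is at most a power of each large prime dividing the level. In \S\ref{sec:hecke} we introduce the curves, and a generating series of effective Hecke correspondences on them. In \S\ref{sec:heights} we prove a form of Mumford's inequality with a very small error term. It gives the N\'eron--Tate pairings of a point with Hecke translates an approximate sign, so that the functional equation of the generating series bounds their absolute values. In \S\ref{sec:points} we combine this with Kato's theorem to obtain the two inequalities, and we deduce the main results from Corollary \ref{cor:main}.

The bounds available over number fields do not survive the passage to $K$. That of Masser and W\"ustholz \cite{MW93} grows with the degree and with the height, while the results of \cite{Maz78}, \cite{BP11} and \cite{LV14} concern a fixed field. \c{T}urca\c{s} \cite{Tur26} has recently deduced from the Bombieri--Lang conjecture a bound depending only on the degree. He also reports \cite[\S1.4]{Tur26} an announcement by Alp\"oge, so far without proofs, of the bound $p\ll d_E^4$. This would sharpen the upper bound in (2), but it grows along the tower, and we do not use it. Over $\Q_\infty$, Thorne \cite{Tho} used Iwasawa theory to control the points of particular modular curves. Siksek and Visser \cite{SV} proved that each non-CM isogeny class over $\Q_\infty$ is finite, and Theorem B makes their result uniform.

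Several of our tools have clear antecedents. Parent \cite{Par} combined Mumford's inequality \cite{Mum65} with quotients of rank zero in order to bound heights of quadratic points on $X_0(p)$. Generating series of heights of Hecke translates come from Gross and Zagier \cite{GZ86}, and heat kernels were used to bound Green's functions in \cite{JK06}. The test function in \S\ref{sec:comparison} is chosen as in the linear programming bounds of Cohn and Elkies \cite{CE03}. The use of ramification in \S\ref{sec:divisor} follows Amoroso and Dvornicich \cite{AD00}, and the average over conjugate characters in \S\ref{sec:conductor} is Rohrlich's \cite{Roh84}.

\section{Hecke correspondences on modular curves of Borel and Cartan type}\label{sec:hecke}

\subsection{The curves}\label{sec:curves}

Fix an integer $k\ge1$. Let $M>1$ have at most $k$ prime factors, counted with multiplicity, and write $p_M$ for the least of them. Let $M=M_0M_1$, with $M_1$ square-free and prime to $M_0$. Let $G\subseteq\GL_2(\Z/M\Z)$ be the product of the upper triangular group modulo $M_0$ and, for each $p\mid M_1$, the normalizer of a Cartan subgroup of $\GL_2(\F_p)$, split or non-split. Let $X/\Q$ be the corresponding modular curve and $J$ its Jacobian. Set
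$$N:=M_0M_1^2,\qquad V:=\deg(j:X\to\PP^1).$$
Let $W$ be the Atkin--Lehner involution of $X$ attached to $M_0$, so that $W=1$ when $M_0=1$.

In \S\ref{sec:hecke} and \S\ref{sec:heights}, implied constants depend only on $k$, the prime $p_M$ is assumed large in terms of $k$, and $o(1)$ tends to $0$ as $p_M\to\infty$. For instance $V\asymp N$. We write $\sigma_i(n):=\sum_{e\mid n}e^i$.

Equip $\cH:=J(\bar\Q)\otimes\C$ with the hermitian extension $\langle\ ,\ \rangle$ of the N\'eron--Tate pairing, linear in the first variable. We regard a divisor $D$ on $X$ as the element $D-\frac{\deg D}{V}j^*(\infty)$ of $\cH$. The fibres of $j$ are zero in $\cH$, and so are the cusps, by the Manin--Drinfeld theorem. Hence this convention is compatible with Hecke correspondences. The Hecke operators $T_n$ with $(n,M)=1$ are self-adjoint. They give an orthogonal decomposition $\cH=\bigoplus_f\cH_f$, indexed by newforms of weight $2$ and trivial character.

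\subsection{A generating series}

Let $\cR\subseteq M_2(\Z)$ be the order of matrices which are upper triangular modulo $M_0$ and lie in the Cartan algebra modulo each $p\mid M_1$. For $p\mid M_1$, let $\iota_p\in\GL_2(\Z_p)$ lift an element of the normalizer which is not in the Cartan subgroup. Define $\phi=\prod_p\phi_p$ on $M_2(\A_f)$ by
$$\phi_p:=\mathbf 1_{\cR_p}\quad(p\nmid M_1),\qquad \phi_p:=\mathbf 1_{\cR_p}+\mathbf 1_{\cR_p\iota_p}\quad(p\mid M_1).$$
It is bi-invariant under the preimage $U\subseteq\GL_2(\hat\Z)$ of $G$. With $\Gamma:=U\cap\SL_2(\Z)$, the formula
\begin{equation}\label{eq:Zn}
Z_n(z):=\sum_{\gamma\in\Gamma\backslash M_2(\Q),\ \det\gamma=n}\phi(\gamma)\,(\gamma z)
\end{equation}
therefore defines an \emph{effective} Hecke correspondence on $X$, rational over $\Q$. We have $Z_n=T_n$ if $(n,M)=1$, and $Z_{mn}=Z_mZ_n$ if $(m,n)=1$. The elliptic curves occurring in $Z_n(y)$ are linked to that of $y$ by an isogeny of degree $n$.

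\begin{lemma}\label{lem:Z}
\begin{enumerate}
\item $\deg Z_n\ll\sigma_1(n)$.
\item Let $x,y$ be non-cuspidal points without complex multiplication. The multiplicity of $x$ in $Z_ny$ is at most $2^k$. There is an integer $n_0$ such that it vanishes unless $n=n_0e^2$ with $e\in\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) we may take $n=p^i$ with $p\mid M$. For an additive Haar measure, $\deg Z_n$ equals $p^{2i}/\vol(U_p)$ times the integral of $\phi_p$ over the matrices whose determinant has valuation $i$. Since $\vol(U_p)\asymp\vol(\cR_p)$, it suffices to show that a proportion $O(p^{-i})$ of $\cR_p$ has determinant divisible by $p^i$. In the Borel and split cases the determinant form is $x_1x_2-p^ax_3x_4$ with $a\le2k$. Separating according to $\min(\mathrm{ord}_p\,x_1,a)$ gives the proportion $O((a+1)p^{-i})$. In the non-split case the non-units of $\cR_p$ form the subgroup $pM_2(\Z_p)$, of index $p^2$, and the claim follows from the case $a=0$.

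For (2), lift $x,y$ to the upper half-plane. The stabilizer of $y$ in $\GL_2^+(\Q)$ consists of scalars. Thus the integral matrices carrying $y$ to $x$ are the integral multiples of a single one, and $\phi\le2^k$.
\end{proof}

For $v,v'\in\cH$ put $\Phi_{v,v'}(z):=\sum_{n\ge1}\langle Z_nv,v'\rangle e^{2\pi inz}$.

\begin{proposition}\label{prop:theta}
The series $\Phi_{v,v'}$ lies in $S_2(\Gamma_0(N))$, and $\Phi_{v,v'}|w_N=\Phi_{Wv,v'}$, where $w_N$ is the Fricke involution. If $(m,M)=1$, then $T_m\Phi_{v,v'}=\Phi_{T_mv,v'}$.
\end{proposition}
\begin{proof}
We use the modularity theorem for special cycles on the quadratic space $(M_2(\Q),\det)$; see \cite{KM90} and \cite[\S3.4]{YZZ13}. It says that, for every $\Gamma$-bi-invariant Schwartz function $\phi$, the series $\Theta_\phi=\sum_{n\in\Q_{>0}}Z_ne^{2\pi inz}$ formed from \eqref{eq:Zn} is a cusp form of weight $2$ with values in $\End(J)\otimes\C$, and that $\phi\mapsto\Theta_\phi$ is equivariant for the Weil representation. In particular $z^{-2}\Theta_\phi(-1/z)=\Theta_{\hat\phi}(z)$, where $\hat\phi$ is the Fourier transform.

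Our $\phi$ is a sum of characteristic functions of even lattices of level $N$ and discriminant $N^2$, so $\Theta_\phi$ is modular for $\Gamma_0(N)$. The lattice dual to $\cR_p$ is $p^{-1}\cR_p\iota_p$ if $p\mid M_1$. It is $w^{-1}\cR_p$ if $p\mid M_0$, where $w$ is the adelic Atkin--Lehner element of level $M_0$. Hence $N\hat\phi(\gamma)=\phi(M_1w\gamma)$, and
$$(\Theta_\phi|w_N)(z)=N\Theta_{\hat\phi}(Nz)=W\Theta_\phi(z).$$
The last assertion follows from $T_mZ_n=\sum_{e\mid(m,n)}eZ_{mn/e^2}$.
\end{proof}

Evaluating the functional equation at $z=iu/\sqrt N$ gives, for every $u>0$, the identity
\begin{equation}\label{eq:identity}
(1+W)\sum_{n\ge1}\bigl(ue^{-s_nu}+u^{-1}e^{-s_n/u}\bigr)Z_n=0\quad\text{on }\cH,\qquad s_n:=\frac{2\pi n}{\sqrt N}.
\end{equation}
All its coefficients are positive, and this is what we shall exploit.

\subsection{Twisted $L$-values}

Let $\chi$ be a primitive Dirichlet character of conductor $q_\chi$ prime to $N$, viewed also as a Galois character. We use Kato's theorem \cite[Theorem 14.2]{Kat04} in the following form.

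\begin{theorem}[Kato]\label{thm:kato}
If the $\chi$-eigenspace of $\cH_f$ is non-zero, then $L(f,\chi,1)=0$.
\end{theorem}

As $f$ has real coefficients, it is immaterial whether one writes $\chi$ or $\bar\chi$ here. Write $v=\sum v_f$. By Proposition \ref{prop:theta}, the form $\Phi_{v,v}=\sum_f\Phi_{v_f,v_f}$ is a linear combination of forms $f(ez)$ of level dividing $N$ with $v_f\ne0$. Consequently
\begin{equation}\label{eq:vanish}
L(f,\chi,1)=0\text{ whenever }v_f\neq0\quad\Longrightarrow\quad L(T_m\Phi_{v,v},\chi,1)=0\text{ for all }(m,M)=1.
\end{equation}
Finally, let $\Phi\in S_2(\Gamma_0(N))$ and $\Phi|w_N$ have coefficients $a_n$ and $a_n'$. The functional equation of the twist \cite[Theorem 7.5]{Iwa97} gives, for every $Y>0$,
\begin{equation}\label{eq:afe}
L(\Phi,\chi,1)=\sum_n\frac{\chi(n)a_n}{n}e^{-2\pi n/Y}+\eta_\chi\sum_n\frac{\bar\chi(n)a'_n}{n}e^{-2\pi nY/(Nq_\chi^2)}.
\end{equation}
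Here $\eta_\chi:=-\chi(N)\mathfrak g(\chi)^2/q_\chi$, and $\mathfrak g(\chi)$ is the Gauss sum.

\section{Heights of Hecke translates}\label{sec:heights}

\subsection{Mumford's inequality}

For a place $\wp$ of $\Q$, let $\lambda_\wp(s,t)$ be minus the logarithm of the chordal distance on $\PP^1(\C_\wp)$. A function indexed by places gives a global function of algebraic points, by averaging over the embeddings in $\C_\wp$ and summing over $\wp$. In this sense $\lambda(s,t)=h(s)+h(t)$, where $h$ is the Weil height with the euclidean norm at infinity. Write $h(x):=h(j(x))$ for $x\in X(\bar\Q)$. If the elliptic curves of $x$ and $y$ are linked by an isogeny of degree $n$, comparison with the Faltings height gives
\begin{equation}\label{eq:isog}
h(y)\ll h(x)+\log 2n.
\end{equation}

Let $(\ ,\ )_\wp$ be N\'eron's symbol on disjoint divisors of degree zero, normalized by $(\operatorname{div}u,D)_\wp=-\log|u(D)|_\wp$. The associated global pairing is $-\langle\ ,\ \rangle$. For $x\ne y$ put
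$$g_\wp(x,y):=\Bigl(x-\frac{j^*s}{V},\,y-\frac{j^*t}{V}\Bigr)_\wp+\frac{\lambda_\wp(j(x),t)+\lambda_\wp(s,j(y))-\lambda_\wp(s,t)}{V}.$$
This does not depend on the auxiliary points $s,t$, and we extend it bilinearly. We have
\begin{equation}\label{eq:global}
g_\wp(x,j^*t)=\lambda_\wp(j(x),t),\qquad g(x,y)=\frac{h(x)+h(y)}{V}-\langle x,y\rangle.
\end{equation}
Let $\nu_1$ be the Fubini--Study probability measure if $\wp=\infty$, and the Dirac mass at the Gauss point otherwise. Then $g_\wp$ is the Green's function of the probability measure $\nu:=j^*\nu_1/V$. At finite places this is meant on the Berkovich curve \cite{Thu05}, and $\int g_\wp(x,\cdot)\,d\nu=0$. If $\wp\nmid M\infty$, then $g_\wp$ is the intersection pairing on the smooth model, so $g_\wp\ge0$.

\begin{lemma}\label{lem:green}
If $\wp\mid M\infty$, then $g_\wp\ge-O(\log M)/V$.
\end{lemma}
\begin{proof}
Let $\wp=\infty$, and let $\mathcal K_t\ge0$ be the heat kernel of $X(\C)$ for the area form $j^*\nu_1$, of total area $V$. Then
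$$g_\infty=2\pi\int_0^\infty\Bigl(\mathcal K_t-\frac1V\Bigr)dt+\frac1{2V}.$$
On the $j$-line, $\nu_1$ is at most a constant times the hyperbolic measure, and the Dirichlet energy is conformally invariant. Selberg's bound $3/16$ therefore gives an absolute lower bound $c_0>0$ for the first non-zero eigenvalue. Summing $\mathcal K_1(x,\cdot)$ over a fibre of $j$ gives the heat kernel of the sphere, so $\mathcal K_1\ll1$. By the spectral expansion, $|\mathcal K_t-1/V|\ll e^{-c_0t}$ for $t\ge1$. Use this for $t\ge1+c_0^{-1}\log V$, and use $\mathcal K_t\ge0$ for smaller $t$.

Now let $\wp=p$ with $p^a\,\|\,M$. Let $X'$ be a geometric component of $X(M)$, of degree $V'$ over $\PP^1$, with Green's function $g'$ and measure $\nu'$. Each value of $g_p$ is a sum of $V'/V$ values of $g'$, so it suffices to show that $g'\ge-O(1)/V'$. By the minimum principle in each variable, it is enough to do so on the support of $\nu'$. This support consists of the Igusa components, which are indexed by the position $\xi\in\PP^1(\Z/p^a\Z)$ of the canonical subgroup \cite[Chapter 13]{KM85}. The measure $\nu'$ is uniform on them.

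For $1\le i\le a$, let $m$ be an integer-valued function on $\PP^1(\Z/p^i\Z)$ with sum zero on each fibre over $\PP^1(\Z/p^{i-1}\Z)$. Consider the modular unit
$$u=\prod_C\Delta(E/C,\omega_C)^{m(C)},$$
where $C$ runs over the cyclic subgroups of order $p^i$ and $\omega_C$ pulls back to a fixed differential on $E$. On the Tate curve with parameter $\mathsf q$, a subgroup with $|C\cap\mu_{p^i}|=p^b$ has $\Delta(E/C,\omega_C)=p^{12b}\mathsf q^{p^{2b-i}}$ times an integral power series with unit constant term. Thus at a cusp on the component $\xi$ we have
$$u=\bigl(p^{12}\mathsf q^{\,p^i-p^{i-2}}\bigr)^{m(\xi)}\cdot(\text{unit}).$$
So $-\log|u(\xi)|=12m(\xi)\log p$, while $\operatorname{div}u$ retracts to the measure $(p^i-p^{i-2})V'm\,\nu'$. It follows that $m$ is an eigenfunction of the kernel $g'$ on $L^2(\nu')$, with eigenvalue
$$c_i=\frac{12\log p}{V'(p^i-p^{i-2})}.$$
Let $P_i\ge0$ be the kernel of the projection onto the functions factoring through $\PP^1(\Z/p^i\Z)$, so that $P_0=1$. Since the $c_i$ are positive and decreasing, $g'=\sum_{i=1}^ac_i(P_i-P_{i-1})\ge-c_1$.
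\end{proof}

\begin{corollary}\label{cor:mumford}
For distinct $x,y\in X(\bar\Q)$ we have $g(x,y)\ge-O(\log M)/V$. Equivalently,
$$\langle x,y\rangle\le\frac{h(x)+h(y)+O(\log M)}{V}.$$
\end{corollary}

\subsection{Comparison with the height of $j$}\label{sec:comparison}

For $b\in\{0,1728\}$ let $R_b$ be the sum of the points above $b$ at which $j$ is unramified, and let $R_\infty$ be the sum of all the cusps. The ramification divisor of $j$ is
$$\Ram=\tfrac12(j^*1728-R_{1728})+\tfrac23(j^*0-R_0)+(j^*\infty-R_\infty).$$
In this subsection $x\in X(\bar\Q)$ is non-cuspidal and without complex multiplication.

\begin{lemma}\label{lem:ram}
$\|x\|^2\ge\bigl(\frac16-o(1)\bigr)h(x)-\frac12g(x,R_{1728})-\frac23g(x,R_0)-O(\log M)$.
\end{lemma}
\begin{proof}
Let $F:=j^*j(x)-x$. It equals $-x$ in $\cH$, so \eqref{eq:global} gives $\|x\|^2\ge g(x,F)-2h(x)$. There are $o(V)$ cusps, so $g(x,R_\infty)=o(1)h(x)$. Moreover $g(x,j^*b)=h(x)+O(1)$. It is therefore enough to prove that
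\begin{equation}\label{eq:local}
g_\wp(x,F)\ge g_\wp(x,\Ram)-O(\log M)
\end{equation}
for $\wp\mid M\infty$, and the same without error term at the other places. At the latter we have equality. Indeed, $j$ is finite, flat and generically \'etale on the special fibre of the smooth model, and both sides measure the valuation of its derivative along $x$.

Let $\wp\mid M\infty$. There are disjoint open discs $B_b=\{|z|<1\}$ centred at $b=0,1728,\infty$ with the following properties:
\begin{itemize}
\item $\lambda_\wp(\cdot,b)$ is $-\log|z|+O(\log M)$ on $B_b$, and is $O(\log M)$ outside it;
\item $j^{-1}(B_b)$ is a disjoint union of discs $\{|t|<1\}$, on each of which $z=t^r$ for some $r\le3M$.
\end{itemize}
At infinity any fixed disjoint discs will do. At $p\mid M$, take for $B_\infty$ the Tate disc. For the other two, use the families $y^2=x^3+x+s$ and $y^2=x^3+sx+1$ over $|s|<|M|_p^2$. Multiplication by $M$ has derivative $M$, so by Hensel's lemma the $M$-torsion of these families is constant. We may then take for $z$ a constant multiple of $s^2$, respectively of $s^3$.

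If $j(x)$ lies in none of the discs, \eqref{eq:local} follows from Lemma \ref{lem:green} and \eqref{eq:global}. Otherwise $x$ lies in a disc $\Omega$ above some $B_b$; put $L:=-\log|t(x)|$. Let $g_\Omega$ be the Green's function of $\Omega$ with zero boundary values. The minimum principle and Lemma \ref{lem:green} give $g_\wp\ge g_\Omega-O(\log M)/V$ on $\Omega\times\Omega$. Here the measure $\nu$ contributes only at infinity, through $\int g_\Omega(x,\cdot)\,d\nu=O(1/V)$. The explicit formula for $g_\Omega$ gives
$$\sum_{\zeta^r=1,\ \zeta\ne1}g_\Omega(t(x),\zeta t(x))\ge(r-1)L-\log r.$$
Hence, up to errors $O(\log M)$, we have $g_\wp(x,F)\ge(r-1)L$ and $g_\wp(x,j^*b)=rL$. Up to the same errors, $g_\wp(x,R_b)\ge L$ if the centre of $\Omega$ lies in $R_b$, and $g_\wp(x,R_b)\ge0$ otherwise. In every case $g_\wp(x,\Ram)\le(r-1)L+O(\log M)$, which proves \eqref{eq:local}.
\end{proof}

When $M_0=1$ the divisor $R_{1728}$ is large, and its contribution might cancel the main term. We show that it does not.

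\begin{proposition}\label{prop:comparison}
$h(x)\ll\|x\|^2+\log M$.
\end{proposition}
\begin{proof}
Write $(u\,\partial_u)^i(ue^{-su})|_{u=1}=Q_i(s)e^{-s}$. The polynomials $Q_2$ and $Q_4$ are monic, of degrees $2$ and $4$. Hence there is an absolute $\kappa>0$ such that
$$\psi(s):=\bigl(1-2\kappa Q_2(s)+\kappa Q_4(s)\bigr)e^{-s}\ge0\qquad(s\ge0).$$
Differentiating $\int_0^\infty ue^{-su}ds=1$ and $\int_0^\infty sue^{-su}ds=1/u$ gives $\int_0^\infty\psi=1$ and $\int_0^\infty s\psi=1-\kappa$.

Put $\mathbf W:=1$ if $M_0=1$, and $\mathbf W:=1+W$ otherwise. Differentiating \eqref{eq:identity} gives $\mathbf W\sum_n\psi(s_n)Z_n=0$. Let $R=R_b$ with $b\in\{0,1728\}$. By \eqref{eq:global} and \eqref{eq:isog},
\begin{equation}\label{eq:LP}
\sum_n\psi(s_n)\,g(x,\mathbf WZ_nR)=\frac{\deg\mathbf W\deg R}{V}\sum_n\psi(s_n)\deg Z_n\cdot\bigl(h(x)+O(\log Mn)\bigr).
\end{equation}

Let $\mathcal O$ be the endomorphism ring of the curve with invariant $b$, and let $r(n)$ count its ideals of norm $n$. The points of $R$ are the level structures fixed by $\mathcal O^\times$. Every element of $\mathcal O$ prime to $M$ permutes them, so $Z_nR\ge r(n)R$ for $(n,M)=1$. Applying Corollary \ref{cor:mumford} to all the remaining points in \eqref{eq:LP}, we find
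$$g(x,R)\sum_{(n,M)=1}\psi(s_n)r(n)\le\frac{\deg\mathbf W\deg R}{V}\Bigl(h(x)\sum_n\psi(s_n)\deg Z_n+O(N\log M)\Bigr).$$
The sum on the left is $\asymp\sqrt N$. For $b=1728$ it is $(1+o(1))\sqrt N/8$, since $r(n)$ has mean $\pi/4$. The sum on the right is $(1-\kappa+o(1))N/24$. Indeed $\sigma_1(n)/n$ has mean $\pi^2/6$, and by Lemma \ref{lem:Z} the $n$ not prime to $M$ contribute $O(N/p_M)$.

The quantity $\sqrt N\deg R/V$ is a product of local factors. A factor at $p\mid M_0$ is at most $2p^{-1/2}$. At $p\mid M_1$, the automorphism of order $3$ normalizes at most one Cartan subgroup, so for $b=0$ the factor is $O(1/p)$. The automorphism $i$ of order $4$ normalizes $p/2+O(1)$ Cartan subgroups of each type. Apart from $\F_p[i]^\times$, they come from the non-isotropic lines in the plane of matrices anticommuting with $i$. So for $b=1728$ the factor is $1+O(1/p)$. Therefore
$$g(x,R_0)\le o(1)h(x)+O(\log M),\qquad g(x,R_{1728})\le\Bigl(\frac{1-\kappa}{3}+o(1)\Bigr)h(x)+O(\log M).$$
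Lemma \ref{lem:ram} now gives $\|x\|^2\ge(\kappa/6-o(1))h(x)-O(\log M)$.
\end{proof}

\subsection{A bound for the coefficients}

\begin{proposition}\label{prop:key}
Let $x\in X(\bar\Q)$ be non-cuspidal and without complex multiplication, and put
$$H:=\|x\|^2+\log M.$$
Let $v\in\cH$ be a linear combination of Galois conjugates of $x$, the absolute values of the coefficients having sum at most $2$. Put $a_n:=\langle Z_nv,v\rangle$ and $a'_n:=\langle WZ_nv,v\rangle$. For $Y\ge1$ and $\delta:=1/Y+Y/N$ we have
\begin{equation}\label{eq:key}
\frac1Y\sum_{n\le Y}(|a_n|+|a_n'|)\ll(\delta^{1/2}+\delta)(H+\log Y).
\end{equation}
In particular,
\begin{equation}\label{eq:key2}
\sum_{n\le Y}(|a_n|+|a'_n|)\ll HY^{5/6}\qquad\text{for }Y\le N^{3/4}.
\end{equation}
\end{proposition}
\begin{proof}
It suffices to bound the pairings $\langle D,x\rangle$, where $D$ is $Z_ny$ or $WZ_ny$ for a fixed conjugate $y$ of $x$. Let $m(D)$ be the multiplicity of $x$ in $D$. By Corollary \ref{cor:mumford}, Lemma \ref{lem:Z}, \eqref{eq:isog} and Proposition \ref{prop:comparison}, there is a constant $c_1>0$ such that
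$$\langle D,x\rangle\le\beta(D):=m(D)H+c_1\sigma_1(n)(H+\log n)/N.$$
Hence $|\langle D,x\rangle|\le2\beta(D)-\langle D,x\rangle$. Put $Y':=N/Y$. Sum this inequality over both choices of $D$ and over $n$, with the weights
$$\omega_n:=Y^{-1}e^{-2\pi n/Y}+Y'^{-1}e^{-2\pi n/Y'}.$$
The terms $\langle D,x\rangle$ cancel, by \eqref{eq:identity} with $u=\sqrt N/Y$. By Lemma \ref{lem:Z}, the multiplicities contribute
$$\ll H\sum_{e\ge1}\omega_{e^2}\ll H(Y^{-1/2}+Y'^{-1/2})\ll H\delta^{1/2}.$$
The remaining terms contribute $\ll(Y+Y')(H+\log Y)/N=\delta(H+\log Y)$. Finally, $\omega_n\gg1/Y$ for $n\le Y$.
\end{proof}

\section{Points of modular curves in the cyclotomic tower}\label{sec:points}

From now on implied constants may depend on $S$ as well as on $k$, and $p_M$ is large in terms of both. In particular $M$ is prime to $S$. Let $x\in X(K)$ be a non-cuspidal point whose $j$-invariant satisfies Assumption \ref{ass}. Let $q$ be the conductor of the abelian field $\Q(x)$, and keep the notation $H=\|x\|^2+\log M$.

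\subsection{A divisor of degree zero}\label{sec:divisor}

\begin{lemma}\label{lem:D}
There is a square $\tau\in\Gal(\Q(\mu_q)/\Q)$ such that $D:=x-\tau x$ satisfies
$$\|D\|^2\gg H/\log M,$$
and such that every character $\chi$ of $\Gal(\Q(\mu_q)/\Q)$ with $\chi(\tau)\ne1$ has conductor $q_\chi\gg q^{1/|S|}$.
\end{lemma}
\begin{proof}
Suppose first that $\ell^a\,\|\,q$ for some $\ell$ with $a\ge4$, and choose the largest such $\ell^a$. Let $\tau$ correspond to $1+\ell^{a-1}$ modulo $\ell^a$ and to $1$ modulo $q/\ell^a$. It is a square, it moves $x$ because $q$ is the conductor, and $\chi(\tau)\neq1$ implies $\ell^a\mid q_\chi$. It acts trivially on $\Z[\mu_q]/(\zeta_\ell-1)$.

Otherwise $q\ll1$. The Galois group is generated by its inertia subgroups and $\Q(x)$ is not multiquadratic. So some inertia element at some $\ell\in S$ has a square $\tau$ which moves $x$.

In both cases $x$ and $\tau x$ meet on the smooth model at every place above $\ell$, with $g_\ell(x,\tau x)\ge c_2$ for some $c_2=c_2(S)>0$. Lemma \ref{lem:green} gives $g(x,\tau x)\ge c_2-o(1)$. By \eqref{eq:global} and Proposition \ref{prop:comparison},
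$$\|D\|^2=2\|x\|^2+2g(x,\tau x)-4h(x)/V\ge\|x\|^2+c_2.\qedhere$$
\end{proof}

Write $D=\sum_\chi D_\chi$ for the decomposition into Galois eigenvectors. If $D_\chi\ne0$ then $\chi(\tau)\neq1$, and so $\chi^2\ne1$.

\subsection{The level in terms of the conductor}

\begin{proposition}\label{prop:level}
There is an absolute constant $A$ such that, if $p_M\ge(\log M)^7$, then $N\le q^A$.
\end{proposition}
\begin{proof}
Suppose that $q<N^{1/A}$ with $A$ large. Fix $\chi$ with $D_\chi\ne0$, and let $a_n,a'_n$ be attached to $v=D_\chi$ as in Proposition \ref{prop:key}. For $(t,M)=1$ put
$$B_t:=\sum_{n\le N^{1/3}}\frac{\chi(n)a_{nt}}{n},\qquad \Lambda_t:=\sum_{e\mid t}\chi(e)B_{t/e}.$$
Define $B'_t$ and $\Lambda'_t$ in the same way, using $\bar\chi$ and $a'_n$.

\emph{Step 1: the relation given by Kato's theorem.} Let $m\le N^{1/12}$ be prime to $M$. By Theorem \ref{thm:kato} and \eqref{eq:vanish} we have $L(T_m\Phi_{v,v},\chi,1)=0$. Apply \eqref{eq:afe} with $Y=q_\chi\sqrt N\le N^{7/12}$. Its first sum is
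$$\sum_{e\mid m}\chi(e)\sum_{n\ge1}\frac{\chi(n)a_{nm/e}}{n}e^{-2\pi en/Y}.$$
By \eqref{eq:key2}, removing the exponential for $n\le N^{1/3}$ changes the inner sum by $O(HmN^{-2/9})$, and the range $N^{1/3}<n\le N^{2/3}$ contributes $O(HmN^{-1/18})$. Larger $n$ are negligible, since $a_n\ll Hn^3$ by \eqref{eq:key}. The second sum of \eqref{eq:afe} is treated in the same way. Hence
\begin{equation}\label{eq:relation}
\Lambda_m+\eta_\chi\Lambda'_m\ll Hm^2N^{-1/18}.
\end{equation}

\emph{Step 2: separation of the two terms.} Put $T:=N^{1/1000}$ and $P:=N^{1/40}$, and let $t\le T$ be prime to $M$. For a prime $r\le P$ not dividing $tM$ we have
\begin{equation}\label{eq:shift}
\Lambda_{tr}=\chi(r)\Lambda_t+\sum_{e\mid t}\chi(e)B_{rt/e},
\end{equation}
and similarly for $\Lambda'_{tr}$. An integer below $N$ has $O(\log N)$ prime factors. Splitting the sum defining $B_{rt/e}$ into dyadic ranges and using \eqref{eq:key2}, we therefore get
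$$\sum_{r\le P}\sum_{e\mid t}\bigl(|B_{rt/e}|+|B'_{rt/e}|\bigr)\ll Ht^2P^{5/6}\log N.$$

By Linnik's theorem \cite[Corollary 18.8]{IK04}, once $P$ exceeds a fixed power of $q$, each invertible class modulo $q$ contains $\gg P/(q^2\log P)$ primes up to $P$. So each class contains a prime $r\nmid tM$ for which the inner sum above is $\ll Ht^2q^2P^{-1/6}\log^2N$. For this $r$, \eqref{eq:relation} and \eqref{eq:shift} give
$$\chi(r)\Lambda_t+\eta_\chi\bar\chi(r)\Lambda'_t\ll Hq^2t^2N^{-1/250}.$$
Use this for the class of $1$ and for a class with $\chi(r)^2\ne1$. In the second case $|\chi(r)-\bar\chi(r)|\gg1/q$. Eliminating $\Lambda'_t$ gives $\Lambda_t\ll Hq^3t^2N^{-1/250}$, and by M\"obius inversion
\begin{equation}\label{eq:B}
B_t\ll Hq^3t^2N^{-1/250}\qquad(t\le T,\ (t,M)=1).
\end{equation}

\emph{Step 3: isolation of the first coefficient.} Consider $\sum\mu(t)\chi(t)B_t/t$, taken over $t\le T$ prime to $M$. By \eqref{eq:B} it is $O(Hq^3N^{-1/500})$. Expand it in terms of the quantities $\chi(n)a_n/n$. For $n\le T$ the coefficient is $1$ if $n\mid M^\infty$, and $0$ otherwise. For $T<n\le TN^{1/3}$ its absolute value is at most $\sigma_0(n)$, so these terms contribute $O(HT^{-1/7})$ by \eqref{eq:key2}. Thus
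$$\sum_{n\le T,\ n\mid M^\infty}\frac{\chi(n)}{n}\langle Z_nD_\chi,D_\chi\rangle\ll Hq^3N^{-1/7000}.$$

Now sum over $\chi$. Writing $[n]\in\Gal(\Q(\mu_q)/\Q)$ for the element attached to $n$, we get
$$\sum_{n\le T,\ n\mid M^\infty}\frac1n\langle Z_n[n]D,D\rangle\ll Hq^4N^{-1/7000}.$$
The term $n=1$ is $\|D\|^2$. The proof of Proposition \ref{prop:key} gives $\langle Z_ny,y'\rangle\ll Hn^{5/6}$ for $n\le T$ and all conjugates $y,y'$ of $x$. The other terms therefore contribute $O(Hp_M^{-1/6})$. By Lemma \ref{lem:D},
$$1/\log M\ll p_M^{-1/6}+q^4N^{-1/7000}.$$
This is false when $A\ge30000$ and $p_M\ge(\log M)^7$ is large.
\end{proof}

\subsection{The conductor in terms of a prime level}\label{sec:conductor}

Now let $M=p$ be prime, so that $N\in\{p,p^2\}$. Put
$$m_p:=\max_f\,[\Q(f)\cap K:\Q],$$
where $f$ runs over the newforms of weight $2$ on $\Gamma_0(p)$ and $\Gamma_0(p^2)$, and $\Q(f)$ is the field of coefficients. Counting dimensions gives $m_p\le p^2$.

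\begin{proposition}\label{prop:conductor}
There is $A'=A'(S)$ such that $q\le(m_p\log p)^{A'}$.
\end{proposition}
\begin{proof}
Write $\Gal(K/\Q)=\Delta\times\Pi$, with $\Delta$ finite of order $b_0$ and $\Pi=\prod_{\ell\in S}(1+2\ell\Z_\ell)$ procyclic. Its characters take values in $K':=K(\mu_{b_0})$, and $[\Q(f)\cap K':\Q]\ll m_p$. A subgroup of index $i$ in an abelian group contains all $i$-th powers. So there is an integer $b\ll m_p^{|S|}$, divisible by $b_0$ and by the primes of $S$, with the following property: for all $f$, all $\chi$ and all $t\equiv1\pmod b$, some automorphism of $\C$ fixes $f$ and sends $\chi$ to $\chi^t$.

Partition the characters modulo $q$ into the classes $\{\chi^t:t\equiv1\ (b)\}$. Since $\Pi$ is procyclic, there are $O(bq^\eps)$ classes. Hence the projection $v$ of $D$ to the class $\mathcal C$ of some $\chi$ satisfies
\begin{equation}\label{eq:v}
\|v\|^2\gg H/(bq^\eps\log p).
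\end{equation}
All members of $\mathcal C$ have the same conductor $q_\chi\gg q^{1/|S|}$. As $\mathcal C$ is a coset of the group generated by $\chi^b$, the projector is a twisted average over $\ker\chi^b$. So Proposition \ref{prop:key} applies to $v$; let $a_n,a'_n$ be as there.

If $v_f\neq0$, some character of $\mathcal C$ occurs in $\cH_f$. Applying automorphisms of $\C$ which fix $f$, we see that they all do. By Theorem \ref{thm:kato} and \eqref{eq:vanish},
$$L(\Phi_{v,v},\chi',1)=0\qquad\text{for all }\chi'\in\mathcal C.$$
We average \eqref{eq:afe} over $\mathcal C$, with $Y=q_\chi^{7/4}$. The average of $\chi'(n)$ is $\chi(n)$ on the subgroup $\Sigma:=\ker\chi^b$ of $(\Z/q_\chi\Z)^\times$, and is $0$ elsewhere. Being primitive, $\chi$ is injective on the image of $\Pi$. Hence $|\Sigma|\ll b$, and $n\in\Sigma$ implies $q_\chi\mid b(n^{b_0}-1)$. In particular,
\begin{equation}\label{eq:gap}
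n\ge(q_\chi/b)^{1/b_0}\qquad\text{if }n\in\Sigma\text{ and }n>1.
\end{equation}

\emph{The first sum.} Its term $n=1$ is $\gg\|v\|^2$. By Proposition \ref{prop:theta}, the form $\Phi_{v_f,v_f}$ equals $\|v_f\|^2f$ if $f$ has level $N$. It equals $\|v_f\|^2(f(z)\pm pf(pz))$ if $f$ has level $p$ and $N=p^2$. The Weil bound therefore gives
\begin{equation}\label{eq:weil}
a_n/n\ll H\bigl(n^{-1/2+\eps}+(n/p)^{-1/2+\eps}\bigr),
\end{equation}
where the second term is present only if $N=p^2$ and $p\mid n$. Using \eqref{eq:key2} for $n\le N^{3/4}$ and \eqref{eq:weil} for larger $n$, we obtain $a_n/n\ll Hn^{-1/7}$ for all $n$.

There are $O(b)$ integers $n>1$ in $\Sigma$ such that $n\le q_\chi$, or $n=pn'$ with $n'\le q_\chi$. For these we use the last bound together with \eqref{eq:gap}. For the others we use \eqref{eq:weil}, and they contribute $\ll HbY^{1/2+\eps}/q_\chi$. So the terms $n>1$ contribute in total
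$$\ll Hb\bigl((q_\chi/b)^{-1/(7b_0)}+q_\chi^{-1/9}\bigr).$$

\emph{The second sum.} Opening the Gauss sums, the average of $\eta_{\chi'}\bar\chi'(n)$ for $(n,q_\chi)=1$ is
$$-\frac1{q_\chi}\sum_{u\in\Sigma}\chi(u)\,\mathrm{Kl}(1,unN^{-1};q_\chi)\ll bq_\chi^{-1/2+\eps},$$
by the Weil bound for Kloosterman sums. Summing \eqref{eq:key} over dyadic ranges gives
$$\sum_n\frac{|a'_n|}{n}\exp\bigl(-2\pi n/(Nq_\chi^{1/4})\bigr)\ll Hq_\chi^{1/4+\eps}.$$
So the second sum is $O(Hbq_\chi^{-1/9})$.

The two sums add up to zero. With \eqref{eq:v} we obtain
$$1\ll b^2q^\eps\log p\cdot\bigl((q_\chi/b)^{-1/(7b_0)}+q_\chi^{-1/9}\bigr).$$
Take $\eps$ small in terms of $S$. Since $q_\chi\gg q^{1/|S|}$ and $b\ll m_p^{|S|}$, the proposition follows.
\end{proof}

\subsection{Exceptional primes and isogeny classes}

Let $E/K$ satisfy Assumption \ref{ass}, and let $p\notin S$ be a prime larger than $31$. Since $p$ is unramified in $K$, the determinant of $\rho_{E,p}$ is surjective. By Serre's local lemma \cite[p.~36]{Maz77}, the projective image of inertia at $p$ contains an element of order at least $(p-1)/6>5$. So if $p$ is exceptional, the classification in \cite[\S2]{Ser72} puts the image of $\rho_{E,p}$ in a Borel subgroup or in the normalizer of a Cartan subgroup.

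An element of projective order greater than $2$ lies in at most one such normalizer. An element of non-square determinant stabilizes at most two cyclic subgroups of any given order $p^a$, by Hensel's lemma. Consequently, on a curve $X$ as in \S\ref{sec:curves}, at most $2^k$ points of $X(K)$ lie above $j_E$. If $x$ is one of them, then $[\Q(x):\Q(j_E)]\le2^k$. The degree and the conductor of a subfield of $K$ agree up to a factor bounded in terms of $S$. Hence the conductor of $\Q(x)$ satisfies
\begin{equation}\label{eq:qd}
d_E\le q\ll d_E.
\end{equation}

Apply Propositions \ref{prop:level} and \ref{prop:conductor} with $k=1$, and recall that $d_E\ge3$ and $m_p\le p^2$. We find $p_1$ and $B$, depending only on $S$, such that every exceptional prime $p>p_1$ satisfies
\begin{equation}\label{eq:window}
p\le d_E^{\,B},\qquad d_E\le(m_p\log p)^{A'}\le p^B.
\end{equation}

\begin{corollary}\label{cor:main}
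There are $k$ and $p_2\ge p_1$, depending only on $S$, with the following property. Let $X$ be as in \S\ref{sec:curves}, where $M$ has exactly $k$ prime factors counted with multiplicity, all larger than $p_2$. Then no curve $E/K$ satisfying Assumption \ref{ass} gives a point of $X(K)$.
\end{corollary}
\begin{proof}
Choose an integer $k\ge2AB$. This is possible because $A$ does not depend on $k$. Suppose that $E$ gives such a point. Every prime factor of $M$ is then exceptional, so \eqref{eq:window} gives $\log M\le kB^2\log p_M$. Hence $p_M\ge(\log M)^7$ if $p_2$ is large. By Proposition \ref{prop:level}, \eqref{eq:qd} and \eqref{eq:window},
$$M\le N\ll d_E^{\,A}\le p_M^{AB}\le M^{1/2}.$$
This is false if $p_2$ is large.
\end{proof}

\begin{proof}[Proof of Theorem A]
Any $k$ distinct exceptional primes larger than $p_2$ would give a point excluded by Corollary \ref{cor:main}. So $E$ has fewer than $p_2+k$ exceptional primes, which is (1). Part (2) follows from \eqref{eq:window}, which also gives $m_p\ge p^{1/(A'B)}/\log p$.
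\end{proof}

\begin{proof}[Proof of Theorem B]
Take $S=\{\ell\}$, so that $\Q_\infty\subseteq K$. The members of the isogeny class of $E$ are its quotients by Galois-stable cyclic subgroups, so it suffices to bound the number of these for one curve in the class.

Suppose that all the $j$-invariants in the class are rational. As there is no complex multiplication, a cyclic subgroup is determined by the $j$-invariant of the quotient. Each stable subgroup of order $n$ therefore gives a point of $X_0(n)(\Q)$, and $n\le163$ by \cite{Maz78} and \cite{Ken82}.

Otherwise choose $E$ in the class with $j_E\notin\Q$. Then $d_E$ is odd, so Assumption \ref{ass} holds. By Corollary \ref{cor:main}, fewer than $k$ primes $p>p_2$ divide the order of a stable cyclic subgroup, and each does so with exponent less than $k$. For these primes there are at most two stable cyclic subgroups of each order $p^a$.

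It remains to bound the exponent of each prime $p\le p_2$. Choose $a$ such that $X_0(p^a)$ has genus at least $2$. The group $J_0(p^a)(\Q_\infty)$ is finitely generated, by Kato and Rohrlich \cite[Theorem 14.4]{Kat04}. So $X_0(p^a)(\Q_\infty)$ is defined over a number field, and it is finite by Faltings' theorem. Thus the exponent is less than $a$ except for finitely many $j$-invariants. For each of these, the $p$-adic image over $\Q_\infty$ contains an open subgroup of $\SL_2(\Z_p)$ by \cite{Ser72}. The exponent is then finite, and it is unchanged by quadratic twists. This completes the proof.
\end{proof}

\begin{thebibliography}{Mum65}
\bibitem[AD00]{AD00} F. Amoroso and R. Dvornicich, \emph{A lower bound for the height in abelian extensions}, J. Number Theory 80 (2000).
\bibitem[BP11]{BP11} Y. Bilu and P. Parent, \emph{Serre's uniformity problem in the split Cartan case}, Ann. of Math. 173 (2011).
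\bibitem[CE03]{CE03} H. Cohn and N. Elkies, \emph{New upper bounds on sphere packings I}, Ann. of Math. 157 (2003).
\bibitem[GZ86]{GZ86} B. Gross and D. Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. 84 (1986).
\bibitem[Iwa97]{Iwa97} H. Iwaniec, \emph{Topics in classical automorphic forms}, Grad. Stud. Math. 17, 1997.
\bibitem[IK04]{IK04} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, AMS Colloq. Publ. 53, 2004.
\bibitem[JK06]{JK06} J. Jorgenson and J. Kramer, \emph{Bounds on canonical Green's functions}, Compos. Math. 142 (2006).
\bibitem[Kat04]{Kat04} K. Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque 295 (2004).
\bibitem[KM85]{KM85} N. Katz and B. Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Stud. 108, 1985.
\bibitem[Ken82]{Ken82} M. A. Kenku, \emph{On the number of $\Q$-isomorphism classes of elliptic curves in each $\Q$-isogeny class}, J. Number Theory 15 (1982).
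\bibitem[KM90]{KM90} S. Kudla and J. Millson, \emph{Intersection numbers of cycles on locally symmetric spaces and Fourier coefficients of holomorphic modular forms in several complex variables}, Publ. Math. IH\'ES 71 (1990).
\bibitem[LV14]{LV14} E. Larson and D. Vaintrob, \emph{Determinants of subquotients of Galois representations associated with abelian varieties}, J. Inst. Math. Jussieu 13 (2014).
\bibitem[MW93]{MW93} D. Masser and G. W\"ustholz, \emph{Galois properties of division fields of elliptic curves}, Bull. London Math. Soc. 25 (1993).
\bibitem[Maz77]{Maz77} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977).
\bibitem[Maz78]{Maz78} B. Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. 44 (1978).
\bibitem[Mum65]{Mum65} D. Mumford, \emph{A remark on Mordell's conjecture}, Amer. J. Math. 87 (1965).
\bibitem[Par]{Par} P. Parent, \emph{Heights on squares of modular curves}, with an appendix by P. Autissier, arXiv:1606.09553.
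\bibitem[Roh84]{Roh84} D. Rohrlich, \emph{On $L$-functions of elliptic curves and cyclotomic towers}, Invent. Math. 75 (1984).
\bibitem[Ser72]{Ser72} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972).
\bibitem[SV]{SV} S. Siksek and R. Visser, \emph{Curves with few bad primes over cyclotomic $\Z_\ell$-extensions}, arXiv:2302.02514.
\bibitem[Tho]{Tho} J. Thorne, \emph{Elliptic curves over $\Q_\infty$ are modular}, arXiv:1505.04769.
\bibitem[Thu05]{Thu05} A. Thuillier, \emph{Th\'eorie du potentiel sur les courbes en g\'eom\'etrie analytique non archim\'edienne}, thesis, Rennes, 2005.
\bibitem[Tur26]{Tur26} G. C. \c{T}urca\c{s}, \emph{On Serre's uniformity question and the Bombieri--Lang conjecture}, arXiv:2612.13015.
\bibitem[YZZ13]{YZZ13} X. Yuan, S.-W. Zhang and W. Zhang, \emph{The Gross--Zagier formula on Shimura curves}, Ann. of Math. Stud. 184, 2013.
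\end{thebibliography}

\end{document}
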